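\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal modulus for a degenerate diffusion-drift equation]{The optimal modulus of continuity for\\ degenerate diffusion equations with critical $L^p_tL^q_x$ drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded nonnegative weak solutions of
\[
u_t=\Delta u^m+\nabla\cdot(B(x,t)\,u),\qquad m>1,
\]
in dimension $d\ge2$, with a divergence-free drift $B\in L^p_tL^q_x$ and $\frac2p+\frac dq=1$. We prove that they have the modulus of continuity
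\[
\Big[\big(\log\tfrac1r\big)^{1/p}\big(\log\log\tfrac1r\big)^{1/2}\Big]^{-\frac1{(m-1)(1-1/p)}},
\]
with a constant that depends on the drift only through its norm, and that this modulus is optimal. Both endpoints are included, and an arbitrary subcritical drift may be added. We also find the exact rate at which the critical norm may blow up before continuity is lost. In particular, a single divergence-free drift lying in every supercritical space produces a discontinuous bounded solution.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the local continuity of bounded nonnegative weak solutions of the porous medium equation with a drift,
\begin{equation}\label{PME}
u_t=\Delta u^m+\nabla\cdot\big(B(x,t)\,u\big)\qquad\text{in }Q_1:=K_1\times(-1,0].
\end{equation}
Here $K_r$ is the ball of radius $r$ about the origin of $\R^d$, and $m>1$, $d\ge2$ throughout. The vector field $B$ belongs to $L^p_tL^q_x(Q_1)$. The pair $(p,q)$ is called \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\frac2p+\frac dq$ is less than, equal to or greater than $1$. We are mainly interested in the critical case
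\begin{equation}\label{critical}
\frac2p+\frac dq=1,\qquad 2\le p\le\infty,\quad d\le q\le\infty,
\end{equation}
with $\nabla\cdot B=0$, which describes a density that diffuses nonlinearly while it is carried by an incompressible flow.

\medskip

For linear diffusion, $m=1$, the situation is well understood. Subcritical drifts give H\"older continuity \cite{LSU}. So do critical divergence-free drifts, with estimates that depend only on the norm of the drift; see Nazarov and Ural'tseva \cite{NU}, and \cite{Osada,FV,SSSZ} for larger critical spaces. Ignatova \cite{Ig} treated slightly supercritical drifts. In supercritical Lebesgue spaces continuity can fail, as shown by Silvestre, Vicol and Zlato\v s \cite{SVZ} and by Wu \cite{Wu}. Albritton and Dong \cite{AD} determined what remains of the regularity theory there.

For $m>1$ and $B=0$, bounded solutions are H\"older continuous; we refer to \cite{DB83,DB93,Va} for the regularity theory. H\"older estimates for \eqref{PME} were obtained in \cite{CHKK} under assumptions on both $B$ and $\nabla B$, and by Kim and Zhang \cite{KZ} for $B\in L^\infty_tL^q_x$ with $q>d+\frac4{d+2}$. Kim and Zhang also showed, for $d=2,3$, that there is no uniform H\"older estimate for divergence-free drifts bounded in $L^d$. Existence of weak solutions is studied in \cite{HKK}.

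The work closest to ours is that of Hwang and Zhang \cite{HZ}. They proved H\"older continuity in the whole subcritical region \cite[Theorem~A]{HZ}. For critical divergence-free drifts they proved a continuity estimate in terms of
\[
\varrho_B(r):=\sup_{x_0,t_0}\|B\|_{L^p_tL^q_x(Q_r(x_0,t_0)\cap Q_1)},\qquad Q_r(x_0,t_0):=K_r(x_0)\times(t_0-r^2,t_0],
\]
and they showed that the condition $\nabla\cdot B=0$ cannot be dropped \cite[Theorem~B]{HZ}. Their estimate requires $\varrho_B(r)\to0$. This convergence is not uniform on bounded sets of drifts, and for $p=\infty$ it can fail for a single drift. They left the supercritical region open. We know of no later improvement of these continuity results.

\medskip

Scaling explains the difficulty and suggests the answer. Put
\begin{equation}\label{Omega}
\gamma:=\frac1{(m-1)(1-\frac1p)},\qquad
\Omega(r):=\Big[\big(\log\tfrac1r\big)^{1/p}\big(\log\log\tfrac1r\big)^{1/2}\Big]^{-\gamma}.
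\end{equation}
If $u$ has size $\omega$, the normalized function $\omega^{-1}u(rx,\omega^{1-m}r^2t)$ solves \eqref{PME} with a drift whose critical norm is $\omega^{-1/\gamma}\|B\|$. Thus the drift becomes stronger as the solution becomes smaller. The argument of \cite{HZ} needs this rescaled norm to be small. We allow it to have any size $R\gg1$, and we prove that the oscillation still decreases by a factor $1-e^{-AR^2}$. There are about $N=\log\frac1r$ scales between $1$ and $r$, so we can afford $R^2\approx\log N$. Moreover, the $p$-th power of the norm is additive in time, so at most of these scales the relevant norm of $B$ is at most $CN^{-1/p}\|B\|$. The oscillation should therefore decrease until $\omega^{-1/\gamma}N^{-1/p}\|B\|\approx\sqrt{\log N}$, that is, until $\omega\approx\|B\|^\gamma\,\Omega(r)$.

\medskip

Our results are Theorems A--C. In the first one we also allow a subcritical part of the drift, with no condition on its divergence:
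\begin{equation}\label{B}
B=B_0+B_1,\quad \nabla\cdot B_0=0,\quad B_0\in L^p_tL^q_x(Q_1),\quad B_1\in L^{p_1}_tL^{q_1}_x(Q_1),\quad \kappa:=1-\frac2{p_1}-\frac d{q_1}>0.
\end{equation}

\begin{mainthm}[see Theorem~\ref{T:main}]\label{ThA}
Assume \eqref{critical} and \eqref{B}, and let $u$ be a bounded nonnegative weak solution of \eqref{PME}. Then $u$ is uniformly continuous in $Q_{1/2}$, and
\[
\osc_{Q_r(x_0,t_0)}u\le C\big(1+\|B_0\|_{L^p_tL^q_x(Q_1)}\big)^\gamma\,\Omega(r)\qquad\text{for }(x_0,t_0)\in Q_{1/2},\ 0<r\le r_0.
\]
The constants $C$ and $r_0$ depend only on $d$, $m$, the exponents, and bounds for $\|u\|_{L^\infty}$ and $\|B_1\|_{L^{p_1}_tL^{q_1}_x}$. If $B_0=0$, or if $\varrho_{B_0}(r)$ decays like a power of $r$, then $u$ is H\"older continuous in $Q_{1/2}$.
\end{mainthm}

For $m>1$ and $d\ge2$ this contains both continuity theorems of \cite{HZ} and removes the dependence on $\varrho_B$. At the endpoint $L^\infty_tL^d_x$ it gives the modulus $(\log\log\frac1r)^{-1/(2(m-1))}$. The next theorem shows that, as an estimate in terms of the norm of the drift, Theorem~\ref{ThA} cannot be improved.

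\begin{mainthm}\label{ThB}
Assume \eqref{critical}. There is $c=c(d,m,p)>0$ with the following property. For every $\Lambda>0$ and all sufficiently small $r$, there exist a smooth divergence-free $B$ with $\|B\|_{L^p_tL^q_x(Q_1)}\le\Lambda$ and a weak solution $0\le u\le1$ of \eqref{PME} such that
\[
\osc_{Q_r}u\ge c\,\Lambda^\gamma\,\Omega(r).
\]
\end{mainthm}

Finally we go beyond the critical region and locate the threshold for continuity. Let
\[
\cL(s):=\log\big(3+\log\tfrac1s\big),\qquad 0<s\le1 .
\]

\begin{mainthm}\label{ThC}
Results beyond the critical region.
\begin{enumerate}
\item[(a)] Assume \eqref{critical}. Let $B$ be divergence-free, let $B\in L^p(-1,-\tau;L^q(K_1))$ for every $\tau\in(0,1)$, and suppose that
\begin{equation}\label{littleo}
\|B\|_{L^p(-\tau,-\tau/2;L^q(K_1))}=o\big(\sqrt{\cL(\tau)}\big)\qquad\text{as }\tau\to0 .
\end{equation}
Then every bounded nonnegative weak solution of \eqref{PME} is uniformly continuous in $Q_{1/2}$.
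\item[(b)] For every $\epsilon>0$ there are a divergence-free $B$, smooth for $t<0$, with
\begin{equation}\label{bigO}
\|B(\cdot,t)\|_{L^q(\R^d)}\le\epsilon\,|t|^{-\frac12(1-\frac dq)}\sqrt{\cL(|t|)}\qquad\text{for all }-1<t<0,\ 1\le q\le\infty,
\end{equation}
and a weak solution $0\le u\le1$ of \eqref{PME} that is discontinuous at $(0,0)$.
\end{enumerate}
\end{mainthm}

For a critical pair, \eqref{bigO} bounds the left side of \eqref{littleo} by $C\epsilon\sqrt{\cL(\tau)}$. Hence the condition \eqref{littleo} is sharp. The drift in (b) belongs to $L^p_tL^q_x(Q_1)$ for every supercritical pair $p,q\in[1,\infty]$. This answers the questions on the supercritical region raised in the introduction of \cite{HZ}.

\medskip

The proof of Theorem~\ref{ThA} uses intrinsic cylinders and an alternative for the oscillation, following DiBenedetto \cite{DB83,DB93} and \cite{HZ}. The main point is to obtain the constant $e^{-AR^2}$ in the alternative, since any loss in the exponent would change $\Omega$. We do this in three steps, in a cylinder of radius $8R$ and height $1$. First, a value of the solution near the top forces a level set of measure at least $\nu$ at all earlier times, where $\nu$ does not depend on $R$. Second, up to a controlled change of level, such a set must at some time fill most of a unit ball. Third, two such balls are compared along the segment that joins them. The first step uses De Giorgi's iteration and a cutoff that retreats with the drift, in the spirit of the bounded total speed condition of \cite{AD}. The other two use the logarithmic estimates of Nash \cite{Nash} and Moser \cite{Moser}, with small powers of the solution as in \cite{Moser,BG}. The third is an integral version of the path argument of Li and Yau \cite{LY}.

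Theorems~\ref{ThB} and \ref{ThC}(b) come from one example. Drifts that carry a ball of parabolic size appear in \cite{SVZ,AD}, and the degeneracy of the diffusion was used to build barriers in \cite{KZ}. Our drift carries a shrinking ball whose center stays in the zero set of $u$. The ball approaches the origin from the distance $\Gamma\sqrt{|t|\cL(|t|)}$. As in Petrovsky's criterion for the heat equation \cite{Pe}, this is too far for it to bring the value at the origin down to zero.

\medskip

Section~\ref{S:prelim} collects notation and elementary inequalities. Section~\ref{S:energy} contains the energy estimates. Theorem~\ref{ThA} is proved in Section~\ref{S:critical}, and Theorems~\ref{ThB} and \ref{ThC} in Section~\ref{S:sharp}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and useful inequalities}

We write $Q_r=Q_r(0,0)$ and $\|\cdot\|_{p,q;Q}=\|\cdot\|_{L^p_tL^q_x(Q)}$. The symbol $\osc$ denotes the essential oscillation, and $\int$ alone denotes integration in space. A constant is \emph{structural} if it depends only on $d,m,p,p_1,q_1$. When $B_1=0$ we take $p_1=q_1=\infty$. The letters $C,c$ stand for positive structural constants that may change from line to line. Note that all of $p,q,p_1,q_1$ in \eqref{critical} and \eqref{B} are at least $2$.

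We need two standard inequalities. The first is the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_{L^{2/(1-\theta)}}^2\le C(d,\theta)\,\|\nabla v\|_{L^2}^{d\theta}\,\|v\|_{L^2}^{2-d\theta},\qquad v\in H^1(\R^d),\quad 0\le\theta<\tfrac2d .
\end{equation}
The second is the Poincar\'e inequality
\begin{equation}\label{Poincare}
\int_{K_1(x)}v^2\le C(d,c_0)\int_{K_1(x)}|\nabla v|^2\qquad\text{if }|\{v=0\}\cap K_1(x)|\ge c_0>0 .
\end{equation}
We also use that for $1\le q\le\infty$
\begin{equation}\label{excess}
\int\big(|b|-\|b\|_{L^q}\big)_+\le\|b\|_{L^q}.
\end{equation}
This is trivial if $q=\infty$ or $b=0$. Otherwise the integrand is at most $|b|^q\|b\|_{L^q}^{1-q}$.

Fix a smooth nonincreasing $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $R\ge1$ and $2R\le\rho\le4R$ put
\[
\zeta_\rho(x):=\chi\Big(\frac{|x|-\rho}R\Big)^{d+1},\qquad\varphi_\rho:=\zeta_\rho^2 .
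\]
These functions equal $1$ in $K_\rho$ and vanish outside $K_{\rho+R}$.

\begin{lemma}\label{L:cutoff}
We have $\partial_\rho\varphi_\rho=|\nabla\varphi_\rho|\le C/R$ and
\begin{equation}\label{cutoff}
|\nabla\varphi_\rho|+|\nabla\zeta_\rho|^2+|\Delta\varphi_\rho|\le C\big(R^{-1/2}\varphi_\rho+R^{-d-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by differentiation. The left side of \eqref{cutoff} is at most $CR^{-1}\chi^{2d+1}+CR^{-2}\chi^{2d}$. This is bounded by $CR^{-1/2}\chi^{2d+2}$ where $\chi\ge R^{-1/2}$, and by $CR^{-d-1}$ elsewhere.
\end{proof}

\subsection{Weak solutions and rescaling}

\begin{definition}\label{D:weak}
Let $B\in L^2_{\rm loc}((-1,0);L^2(K_1))$. A function $u\ge0$ is a bounded weak solution of \eqref{PME} if
\[
u\in L^\infty(Q_1)\cap C((-1,0);L^1(K_1)),\qquad\nabla u^m\in L^2_{\rm loc}((-1,0);L^2(K_1)),
\]
and \eqref{PME} holds in the sense of distributions.
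\end{definition}

Every solution in the sense of \cite{HZ} is of this kind. The solutions that we construct in Section~\ref{S:sharp} have the stated regularity up to $t=0$, so they are also solutions in the sense of \cite{HZ}.

Let $B=B_0+B_1$ with $\nabla\cdot B_0=0$. Let $M,R\ge1$, $0<\omega\le\mu\le M$, $\tau>0$ and $\ell=(\mu^{m-1}\tau)^{1/2}$. Suppose that
\[
\mu-\omega\le u\le\mu\qquad\text{in }\mathcal C:=K_{8R\ell}(x_0)\times(t_0-\tau,t_0]\subset Q_1 .
\]
Then the function
\begin{equation}\label{w}
w(x,t):=\frac{\mu-u(x_0+\ell x,\,t_0+\tau t)}\omega
\end{equation}
solves
\begin{equation}\label{eqw}
w_t=\Delta\phi(w)+\nabla\cdot(bw+F),\qquad\nabla\cdot b=0,\qquad\text{in }\cQ:=K_{8R}\times(-1,0).
\end{equation}
Here $\phi(\xi)=-\frac\mu\omega(1-\frac\omega\mu\xi)^m$, while $b=\frac\tau\ell B_0$ and $F=-\frac\tau{\ell\omega}uB_1$ are evaluated at $(x_0+\ell x,t_0+\tau t)$. The function $\phi$ is $C^1$ and strictly increasing on $[0,1]$, and
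\begin{equation}\label{structure}
0\le w\le1,\qquad\phi'\le m\ \text{ on }[0,1],\qquad\phi'\ge\lambda:=m4^{1-m}\ \text{ on }[0,\tfrac34].
\end{equation}
A change of variables gives
\begin{align}
\big\||t|^{1/8}b\big\|_{p,q;\cQ}&=\mu^{-1/\gamma}\,\Big\|\Big(\frac{t_0-t}\tau\Big)^{1/8}B_0\Big\|_{p,q;\mathcal C},\label{scale b}\\
\|F\|_{p_1,q_1;\cQ}&\le\frac\mu\omega\,\mu^{-\frac{m-1}2(1+\frac d{q_1})}\,\tau^{\kappa/2}\|B_1\|_{p_1,q_1;\mathcal C}\le M^m\omega^{-m}\tau^{\kappa/2}\|B_1\|_{p_1,q_1;Q_1}.\label{scale F}
\end{align}
The weight $|t|^{1/8}$ will make these norms summable over a sequence of nested cylinders. We write
\[
\beta(t):=\|b(\cdot,t)\|_{L^q(K_{8R})}.
\]

\section{Energy estimates}\label{S:energy}

We shall apply the estimates both to $w$ and to affine functions of $w$. Accordingly, let $z$ be a weak solution of
\begin{equation}\label{eqz}
z_t=\Delta\phi(z)+\nabla\cdot(bz+F),\qquad\nabla\cdot b=0,\qquad\text{in }\cQ,
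\end{equation}
with values in a compact interval $\mathcal I$. We assume that $\phi\in C^1(\mathcal I)$ is strictly increasing with $\phi'\le m$. As in Definition~\ref{D:weak}, $z$ is continuous in time with values in $L^1$, and $\nabla\phi(z)$, $b$, $F$ belong to $L^2_{\rm loc}((-1,0);L^2(K_{8R}))$. A \emph{cutoff} is a bounded function $\varphi\ge0$ that vanishes for $x$ outside a compact subset of $K_{8R}$, with $\nabla\varphi\in L^\infty$ and $\varphi_t\in L^1_tL^\infty_x$.

\subsection{Local energy estimate}

\begin{lemma}\label{L:energy}
Let $\Psi\in C^{1,1}(\mathcal I)$ be convex. Suppose that $\Psi''$ vanishes outside a closed interval $\mathcal J\subset\mathcal I$ on which $\phi'\ge\lambda$. For every cutoff $\varphi$, the function $t\mapsto\int\Psi(z)\varphi$ is locally absolutely continuous, and for a.e.\ $t$
\begin{equation}\label{energy}
\begin{split}
\frac d{dt}\int\Psi(z)\varphi+\frac\lambda2\int\Psi''(z)|\nabla z|^2\varphi
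&\le\int\Psi(z)(\varphi_t-b\cdot\nabla\varphi)-\int\Psi'(z)\nabla\phi(z)\cdot\nabla\varphi\\
&\quad+\int\Big(\frac1{2\lambda}\Psi''(z)|F|^2\varphi+|\Psi'(z)||F||\nabla\varphi|\Big).
\end{split}
\end{equation}
Here $\nabla z$ is the gradient of the truncation of $z$ to $\mathcal J$.
\end{lemma}

\begin{proof}
The truncation of $z$, the function $\Psi'(z)$, and $\Xi:=z\Psi'(z)-\Psi(z)$ are Lipschitz functions of $\phi(z)$. So they belong to $L^2_tH^1_x$, locally in time. The equation gives $z_t\in L^2_tH^{-1}_x$ locally in time, so we may test it with $\Psi'(z)\varphi$. For the time derivative we have the usual chain rule (cf.\ \cite{AL})
\[
\langle z_t,\Psi'(z)\varphi\rangle=\frac d{dt}\int\Psi(z)\varphi-\int\Psi(z)\varphi_t .
\]
Indeed, convexity gives $\Psi(z(t\pm h))-\Psi(z(t))\ge\Psi'(z(t))\,(z(t\pm h)-z(t))$. Multiply by $\varphi/h$, integrate in space and over a time interval, and let $h\downarrow0$. The two signs give the two inequalities of the integrated identity.

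For the drift, $\nabla\Xi=z\nabla\Psi'(z)$ and $\int b\cdot\nabla(\Xi\varphi)=0$. Hence
\[
\int zb\cdot\nabla(\Psi'(z)\varphi)=\int\big(z\Psi'(z)-\Xi\big)\,b\cdot\nabla\varphi=\int\Psi(z)\,b\cdot\nabla\varphi .
\]
Finally, $\nabla\phi(z)\cdot\nabla\Psi'(z)\ge\lambda\Psi''(z)|\nabla z|^2$ and $|F\cdot\nabla\Psi'(z)|\le\Psi''(z)\big(\frac\lambda2|\nabla z|^2+\frac1{2\lambda}|F|^2\big)$.
\end{proof}

The next estimate concerns solutions with
\begin{equation}\label{z struct}
[0,1]\subset\mathcal I\subset(-\infty,2],\qquad\phi'\ge\lambda\ \text{ on }[0,1].
\end{equation}
The equation may degenerate where $z>1$. For $0\le k\le\frac12$ set
\[
z_k:=(\min\{z,1\}-k)_+,\qquad\Psi_k(\xi):=2\int_k^\xi(\min\{\xi',1\}-k)_+\,d\xi' .
\]
Then $z_k^2\le\Psi_k(z)\le4\cdot\mathbf 1_{\{z>k\}}$.

\begin{proposition}\label{P:EE}
Assume \eqref{z struct}. If the cutoff $\varphi$ is smooth in $x$, with $\Delta\varphi$ bounded, then
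\begin{equation}\label{EE}
\frac d{dt}\int\Psi_k(z)\varphi+\lambda\int|\nabla z_k|^2\varphi\le\int\Psi_k(z)\big(\varphi_t-b\cdot\nabla\varphi+m|\Delta\varphi|\big)+C\int_{\{z>k\}}\big(|F|^2\varphi+|F||\nabla\varphi|\big).
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma~\ref{L:energy} with $\Psi=\Psi_k$, for which $\Psi_k''=2\cdot\mathbf 1_{(k,1)}$. The function $\Theta(\xi):=\int_k^\xi\Psi_k'\phi'$ satisfies $0\le\Theta\le m\Psi_k$, and
$-\int\Psi_k'(z)\nabla\phi(z)\cdot\nabla\varphi=\int\Theta(z)\Delta\varphi$.
\end{proof}

\subsection{Logarithmic energy estimate}

Now let $w$ satisfy \eqref{eqw} and \eqref{structure}. Fix a concave function $T\in C^2([0,1])$ with $T(\xi)=\xi$ on $[0,\frac14]$ and $T$ constant on $[\frac12,1]$. Then $0\le T'\le1$ and $T(\xi)\le\min\{\xi,\frac12\}$. For $0<\delta\le\frac14$ define
\begin{equation}\label{f}
f:=-\log\big(T(w)+\delta\big),\qquad L:=\log\frac1\delta,\qquad\text{so that }0\le f\le L .
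\end{equation}

\begin{proposition}\label{P:LE}
If $0<|\sigma|\le\frac12$ and $\zeta$ is a smooth cutoff, then
\begin{equation}\label{LE}
\frac1\sigma\frac d{dt}\int e^{\sigma f}\zeta^2+\frac\lambda8\int e^{\sigma f}|\nabla f|^2\zeta^2\le\frac1\sigma\int e^{\sigma f}(\partial_t-b\cdot\nabla)\zeta^2+C\int e^{\sigma f}\big(|\nabla\zeta|^2+\delta^{-2}|F|^2\zeta^2\big).
\end{equation}
The constant $C$ does not depend on $\sigma$ or $\delta$.
\end{proposition}

\begin{proof}
Let $h=T+\delta$ and $\Psi=\sigma^{-1}h^{-\sigma}$, so that $\Psi(w)=\sigma^{-1}e^{\sigma f}$. Then
\[
\Psi'=-h^{-\sigma-1}T',\qquad\Psi''=(1+\sigma)h^{-\sigma-2}(T')^2-h^{-\sigma-1}T''\ge0,
\]
and $\Psi''=0$ on $[\frac12,1]$. It follows that
\[
\Psi''(w)|\nabla w|^2\ge\tfrac12e^{\sigma f}|\nabla f|^2,\qquad\Psi''(w)\le C\delta^{-2}e^{\sigma f},\qquad|\Psi'(w)|\le\delta^{-1}e^{\sigma f}.
\]
Moreover $\Psi'(w)\nabla\phi(w)=\phi'(w)e^{\sigma f}\nabla f$, so that
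\[
|\Psi'(w)\nabla\phi(w)\cdot\nabla\zeta^2|\le\tfrac\lambda8e^{\sigma f}|\nabla f|^2\zeta^2+Ce^{\sigma f}|\nabla\zeta|^2 .
\]
Insert these bounds in \eqref{energy} with $\varphi=\zeta^2$, and use $2\delta^{-1}|F|\zeta|\nabla\zeta|\le\delta^{-2}|F|^2\zeta^2+|\nabla\zeta|^2$.
\end{proof}

\section{Critical regime}\label{S:critical}

In Sections~\ref{SS:level} and \ref{SS:alt} we work in $\cQ=K_{8R}\times(-1,0)$ with $R$ large, and we assume
\begin{equation}\label{H}
\big\||t|^{1/8}b\big\|_{p,q;\cQ}\le\varepsilon R .
\end{equation}
The structural constant $\varepsilon\in(0,\frac14]$ is fixed in Lemma~\ref{L:DG}. Define $\tilde p$ by $\frac1{\tilde p}=\frac1p+\frac14$. Since $\||t|^{-1/8}\|_{L^4(-1,0)}=2^{1/4}$ and $p\ge2$, H\"older's inequality gives
\begin{equation}\label{beta}
\|\beta\|_{L^1(-1,0)}\le\|\beta\|_{L^{\tilde p}(-1,0)}\le2\varepsilon R,\qquad\|\beta\|_{L^2(-1,-1/2)}\le R .
\end{equation}
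We shall also use
\begin{equation}\label{FL2}
\|F\|_{L^2(\cQ)}\le CR^{d/2}\|F\|_{p_1,q_1;\cQ}.
\end{equation}

\subsection{Propagation of small level sets}\label{SS:level}

The following lemma is of De Giorgi type. Its threshold $\nu$ is an absolute measure, and not a fraction of $|K_{4R}|$.

\begin{lemma}\label{L:DG}
There are structural constants $\nu,\varepsilon\in(0,\frac14]$ and $R_1\ge1$ with the following property. Let $R\ge R_1$, let $z$ satisfy \eqref{eqz} and \eqref{z struct}, and assume \eqref{H} and $\|F\|_{p_1,q_1;\cQ}\le R^{-d-1}$. If
\[
|\{z(\cdot,t_1)>0\}\cap K_{4R}|\le\nu\qquad\text{for some }t_1\in(-1,-\tfrac12],
\]
then $z\le\frac12$ a.e.\ in $K_R\times(-\frac14,0)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the level set stays small.} Let
\[
\rho(t):=3R-\int_{-1}^t\beta,\qquad\varphi(x,t):=\varphi_{\rho(t)}(x),\qquad y(t):=\int\Psi_0(z)\varphi .
\]
By \eqref{beta}, $2R\le\rho\le3R$, so $y(t_1)\le4\nu$. Lemma~\ref{L:cutoff} gives $\varphi_t=-\beta|\nabla\varphi|$. Hence, by \eqref{excess},
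\[
\int\Psi_0(z)(\varphi_t-b\cdot\nabla\varphi)\le4\int(|b|-\beta)_+|\nabla\varphi|\le\frac{C\beta}R .
\]
By \eqref{cutoff}, $\int\Psi_0(z)|\Delta\varphi|\le C(y+R^{-1})$. Thus \eqref{EE} yields
\[
y'\le Cy+\frac{C(1+\beta)}R+C\|F(t)\|_{L^2}^2+CR^{d/2}\|F(t)\|_{L^2}.
\]
By \eqref{FL2}, the time integral of the last two terms is at most $C/R$. Gronwall's inequality and \eqref{beta} give $y\le C(\nu+\varepsilon+R^{-1})$ on $[t_1,0)$. Therefore
\begin{equation}\label{nu1}
|\{z(\cdot,t)>\tfrac14\}\cap K_{2R}|\le\nu_1:=C(\nu+\varepsilon+R^{-1})\qquad\text{for }-\tfrac12\le t<0 .
\end{equation}

\emph{Step 2: iteration.} For $i\ge0$ put
\[
k_i:=\tfrac12-2^{-i-2},\qquad Q^i:=K_{(1+2^{-i})R}\times\big(-\tfrac14(1+2^{-i}),0\big).
\]
Choose smooth functions $0\le\zeta_i\le1$ that equal $1$ in $Q^{i+1}$ and vanish near the parabolic boundary of $Q^i$, with $|\nabla\zeta_i|\le C2^i/R$ and $|\partial_t\zeta_i|+|D^2\zeta_i|\le C4^i$. Extend them by zero, and define
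\[
v_i:=z_{k_i}\zeta_i,\qquad a_i(t):=|\{x:(x,t)\in Q^i,\ z(x,t)>k_i\}|,\qquad E_i:=\sup_t\int v_i^2+\iint|\nabla v_i|^2 .
\]
By \eqref{EE} with $\varphi=\zeta_i^2$ and H\"older's inequality,
\begin{equation}\label{Ei}
E_i\le C4^i\int_{-1/2}^0\Big(a_i+\frac\beta R\,a_i^{1-1/q}+\|F(t)\|_{L^{q_1}}^2\,a_i^{1-2/q_1}\Big)\,dt .
\end{equation}
Each of the three terms has the form $\int g\,a_i^{1-\theta}\,dt$ with $\|g\|_{L^n(-1,0)}\le1$, where
\[
(\theta,n)=(0,\infty),\qquad(\theta,n)=\Big(\frac1q,\tilde p\Big),\qquad(\theta,n)=\Big(\frac2{q_1},\frac{p_1}2\Big).
\]
The number $\frac1n+\frac{d\theta}2$ equals $0$, $\frac34$ and $1-\kappa$, respectively. So it is always less than $1$, and in particular $\theta<\frac2d\le1$. Since $a_0\le\nu_1$ by \eqref{nu1}, we can make $E_0$ as small as we wish by making $\nu_1$ small.

For each of the three pairs choose $\theta'\in(\theta,\frac2d)$ so close to $\theta$ that
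\begin{equation}\label{theta'}
\frac1n+e'\,\frac{d\theta'}2\le1,\qquad\text{where }e':=\frac{1-\theta}{1-\theta'}>1 .
\end{equation}
On the set measured by $a_{i+1}(t)$ we have $v_i\ge2^{-i-3}$. By Chebyshev's inequality and \eqref{GN},
\[
a_{i+1}(t)^{1-\theta'}\le C4^i\|v_i(t)\|^2_{L^{2/(1-\theta')}}\le C4^iE_i^{1-d\theta'/2}\,\|\nabla v_i(t)\|_{L^2}^{d\theta'} .
\]
Hence the norm of $a_{i+1}^{1-\theta'}$ in $L^{2/(d\theta')}(-\frac12,0)$ is at most $C4^iE_i$. By \eqref{theta'} and H\"older's inequality,
\[
\int g\,a_{i+1}^{1-\theta}\,dt=\int g\,\big(a_{i+1}^{1-\theta'}\big)^{e'}dt\le(C4^iE_i)^{e'} .
\]
Insert this in \eqref{Ei} with $i+1$ in place of $i$. We obtain structural constants $C_0>1$ and $e_0>0$ such that
\[
E_{i+1}\le C_0^{\,i+1}E_i^{1+e_0}\qquad\text{whenever }E_i\le1 .
\]
Choose $\nu$, $\varepsilon$ and $1/R_1$ so small that $E_0\le C_0^{-1/e_0-1/e_0^2}$. By induction $E_i\le C_0^{-i/e_0}E_0\to0$. Since $v_i\ge z_{1/2}$ in $K_R\times(-\frac14,0)$, the lemma follows.
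\end{proof}

\subsection{The alternatives}\label{SS:alt}

From now on $\nu$ and $\varepsilon$ are fixed. In the next two lemmas, $w$ satisfies \eqref{eqw} and \eqref{structure}, the function $f$ is given by \eqref{f}, and we assume \eqref{H} and
\begin{equation}\label{HF}
\|F\|_{p_1,q_1;\cQ}\le\delta R^{-d-1}.
\end{equation}
Thus $\|F\|_{L^2(\cQ)}\le C\delta$ by \eqref{FL2}. Fix $0\le\eta\in C_c^\infty(K_1)$ with $\int\eta^2=1$, and write $\eta_x=\eta(\cdot-x)$.

A set of measure $\nu$ could be spread thinly over $K_{4R}$. The first lemma shows that, after a change of level, this cannot persist in time.

\begin{lemma}[Clustering]\label{L:cluster}
There is a structural $R_2\ge2$, independent of $\delta$, such that the following holds for $R\ge R_2$. Let $G$ be one of the functions $e^{-f/R}$ and $e^{(f-L)/R}$. Let $I\subset(-1,-\frac12)$ be an interval of length $\frac18$, and suppose that
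\[
\int_{K_{4R}}G(\cdot,t)\ge\frac\nu4\qquad\text{for all }t\in I .
\]
Then there exist $t\in I$ and $x\in K_{6R}$ such that
\begin{equation}\label{cluster}
\int_{\{G(\cdot,t)<R^{-2d}\}}\eta_x^2\le\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_{4R}$ and $y(t)=\int G\zeta^2$. Since $0<G\le1$, we have $\frac\nu4\le y\le CR^d$ on $I$. By \eqref{cutoff} and the lower bound on $y$,
\begin{equation}\label{cl1}
\int G\big(|\nabla\zeta|^2+|\nabla\zeta^2|\big)\le C\big(R^{-1/2}y+R^{-1}\big)\le CR^{-1/2}y .
\end{equation}
Writing $|b|\le\beta+(|b|-\beta)_+$ and using \eqref{excess}, we also get
\begin{equation}\label{cl2}
\int G|b||\nabla\zeta^2|\le CR^{-1/2}\beta y+CR^{-1}\beta\le CR^{-1/2}\beta y .
\end{equation}

Suppose that \eqref{cluster} fails for all $t\in I$ and $x\in K_{6R}$. The function $v:=(\sqrt G-R^{-d})_+\zeta$ vanishes outside $K_{5R}$. By our assumption it vanishes on a subset of measure at least $1/(4\max\eta^2)$ of every unit ball. Integrating \eqref{Poincare} over the centers $x\in\R^d$, we find $\int v^2\le C\int|\nabla v|^2$ for a.e.\ $t\in I$. Now $|\nabla\sqrt G|^2=G|\nabla f|^2/(4R^2)$, and so, by \eqref{cl1},
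\[
y\le2\int v^2+CR^{-d}\le CR^{-2}\int G|\nabla f|^2\zeta^2+CR^{-1/2}y .
\]
For large $R$ the last term can be absorbed, which gives
\begin{equation}\label{cl3}
\int G|\nabla f|^2\zeta^2\ge cR^2y .
\end{equation}

The function $G$ is a constant multiple of $e^{\sigma f}$ with $\sigma=\pm1/R$. Multiply \eqref{LE} by this constant and divide by $Ry$. Using \eqref{cl1}--\eqref{cl3}, we obtain
\[
\pm(\log y)'+cR\le CR^{-1/2}\beta+C+C\delta^{-2}\|F(t)\|_{L^2}^2\qquad\text{a.e.\ in }I .
\]
The oscillation of $\log y$ on $I$ is at most $C\log R$. Integration over $I$ and \eqref{beta} therefore give $cR\le C\log R+CR^{1/2}+C$. This is false for large $R$.
\end{proof}

The second lemma carries information from one unit ball to another.

\begin{lemma}[Transport along a segment]\label{L:transport}
There is a structural $C_1$ such that, for all $x_1,x_2\in K_{6R}$, $t_1\in(-1,-\frac78)$, $t_2\in(-\frac58,-\frac12)$ and $0<s\le\frac12$,
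\[
\int e^{-sf(\cdot,t_2)}\eta_{x_2}^2\ge\int e^{-sf(\cdot,t_1)}\eta_{x_1}^2-C_1sR^2 .
\]
\end{lemma}

\begin{proof}
Let $X$ be the affine path with $X(t_1)=x_1$ and $X(t_2)=x_2$. Then $|X'|\le48R$. Apply \eqref{LE} on $[t_1,t_2]$ with $\sigma=-s$ and $\zeta=\eta_{X(t)}$. We have $\partial_t\zeta^2=-X'\cdot\nabla\zeta^2$, and $b+X'$ is divergence-free. Hence
\[
\frac1\sigma\int e^{\sigma f}(\partial_t-b\cdot\nabla)\zeta^2=\int e^{\sigma f}(b+X')\cdot\nabla f\,\zeta^2\le\frac\lambda8\int e^{\sigma f}|\nabla f|^2\zeta^2+C\int e^{\sigma f}|b+X'|^2\zeta^2 .
\]
Since $e^{-sf}\le1$ and $q\ge2$, it follows that
\[
-\frac1s\frac d{dt}\int e^{-sf}\zeta^2\le C\big(\beta^2+R^2+\delta^{-2}\|F(t)\|_{L^2}^2\big).
\]
By \eqref{beta} and \eqref{HF}, the integral of the right side over $(t_1,t_2)$ is at most $CR^2$.
\end{proof}

We can now prove the two alternatives, with the dependence on $R$ announced in the introduction.

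\begin{proposition}\label{P:alt}
There are structural constants $A,R_0\ge2$ with the following property. Let $R\ge R_0$ and $\delta:=e^{-AR^2}$. Let $w$ satisfy \eqref{eqw} and \eqref{structure}, and assume \eqref{H} and $\|F\|_{p_1,q_1;\cQ}\le\delta^2$. Then
\[
\text{either}\quad w\le\tfrac34\ \text{ a.e.\ in }K_R\times(-\tfrac14,0),\qquad\text{or}\quad w\ge\delta\ \text{ a.e.\ in }K_R\times(-\tfrac14,0).
\]
\end{proposition}

\begin{proof}
Take $R_0=\max\{R_1,R_2\}$ and $A=200d+10C_1$. Then $\delta\le\min\{\frac14,R^{-d-1}\}$, so \eqref{HF} holds. Also $L=AR^2$ and
\begin{equation}\label{L100}
2dR\log R\le L/100 .
\end{equation}
Suppose that both alternatives fail.

The functions $z=4w-2$ and $z=2-w/\delta$ solve equations of the form \eqref{eqz}, with the same $b$ and with $4F$ and $-F/\delta$ in place of $F$. The range $0\le z\le1$ corresponds to $\frac12\le w\le\frac34$ in the first case and to $\delta\le w\le2\delta$ in the second. So both satisfy \eqref{z struct} and the other standing assumptions of Lemma~\ref{L:DG}. Neither satisfies its conclusion. Hence, for all $t\in(-1,-\frac12]$,
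\[
|\{w(\cdot,t)>\tfrac12\}\cap K_{4R}|>\nu\qquad\text{and}\qquad|\{w(\cdot,t)<2\delta\}\cap K_{4R}|>\nu .
\]
On the first set $e^{-f}\ge\frac14$, so $e^{-f/R}\ge\frac14$. On the second set $e^{f-L}\ge\frac13$, so $e^{(f-L)/R}\ge\frac13$.

Apply Lemma~\ref{L:cluster} to $e^{-f/R}$ on $(-1,-\frac78)$ and to $e^{(f-L)/R}$ on $(-\frac58,-\frac12)$. In view of \eqref{L100}, we obtain points $(x_1,t_1)$ and $(x_2,t_2)$ as in Lemma~\ref{L:transport} with
\[
\int_{\{f(\cdot,t_1)>L/100\}}\eta_{x_1}^2\le\frac14,\qquad\int_{\{f(\cdot,t_2)<99L/100\}}\eta_{x_2}^2\le\frac14 .
\]
With $s=4/L$ this gives
\[
\int e^{-sf(\cdot,t_1)}\eta_{x_1}^2\ge\tfrac34e^{-1/25}>0.7,\qquad\int e^{-sf(\cdot,t_2)}\eta_{x_2}^2\le\tfrac14+e^{-99/25}<0.3 .
\]
By Lemma~\ref{L:transport}, $0.4<C_1sR^2=4C_1/A$. This contradicts the choice of $A$.
\end{proof}

\subsection{Proof of continuity}

We return to a weak solution $0\le u\le M$ of \eqref{PME}, where $M\ge1$. Let $B=B_0+B_1$ with $\nabla\cdot B_0=0$ and $B_1$ as in \eqref{B}. For $(x_0,t_0)\in Q_{1/2}$ and small $r$, set
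\[
N:=\log\frac1r,\qquad J:=\lfloor N/10\rfloor,\qquad\tau_j:=64^{-j}r,\qquad\alpha_0:=\frac\kappa{4m},
\]
and
\[
\Lambda_j:=\Big\|\Big(\frac{t_0-t}{\tau_j}\Big)^{1/8}B_0\Big\|_{p,q;\,K_{r^{1/3}}(x_0)\times(t_0-\tau_j,t_0)} .
\]
Below, $r_0>0$ is a small constant that depends only on the structural constants, on $M$, and on a bound for $\|B_1\|_{p_1,q_1;Q_1}$. For $r\le r_0$ we have $J\ge N/20$, $\tau_J\ge r^{3/2}$ and $2AR_0^2\le\log N$.

\begin{lemma}[Main lemma]\label{L:main}
Let $r\le r_0$, let $R\ge R_0$, and suppose that $2AR^2\le\log N$. If $\Lambda_j\le\Lambda$ for at least half of the indices $j\in\{0,\dots,J-1\}$, then
\begin{equation}\label{decay}
\osc_{Q_r(x_0,t_0)}u\le\Big(\frac\Lambda{\varepsilon R}\Big)^\gamma+r^{\alpha_0}+M\exp\Big(-\frac N{40}\,e^{-AR^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=e^{-AR^2}$ and $\omega_*=\max\{(\Lambda/(\varepsilon R))^\gamma,\,r^{\alpha_0}\}$. We construct nonincreasing sequences $\omega_j$ and $\mu_j$, $0\le j\le J$, with $0<\omega_j\le\mu_j\le M$, such that
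\begin{equation}\label{induction}
\mu_j-\omega_j\le u\le\mu_j\quad\text{a.e.\ in }\mathcal C_j:=K_{8R\ell_j}(x_0)\times(t_0-\tau_j,t_0],\qquad\ell_j:=(\mu_j^{m-1}\tau_j)^{1/2}.
\end{equation}
For $r\le r_0$ we have $8R\ell_j\le r^{1/3}\le\frac12$, so these cylinders lie in $Q_{r^{1/3}}(x_0,t_0)\subset Q_1$. Since $\mu_{j+1}\le\mu_j$, we have $\ell_{j+1}\le\ell_j/8$, and so
\begin{equation}\label{nested}
\mathcal C_{j+1}\subset K_{R\ell_j}(x_0)\times(t_0-\tfrac14\tau_j,t_0]\subset\mathcal C_j .
\end{equation}
Start with $\mu_0=\omega_0=M$, and suppose that \eqref{induction} holds for some $j<J$.

\emph{Case 1: $\Lambda_j>\Lambda$ or $\omega_j\le\omega_*$.} Keep $\mu_{j+1}=\mu_j$ and $\omega_{j+1}=\omega_j$.

\emph{Case 2: $\Lambda_j\le\Lambda$ and $\omega_j>\omega_*$.} Define $w$ by \eqref{w} with $(\mu,\omega,\tau)=(\mu_j,\omega_j,\tau_j)$. Since $\mu_j>\omega_*$, \eqref{scale b} gives
\[
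\big\||t|^{1/8}b\big\|_{p,q;\cQ}\le\omega_*^{-1/\gamma}\Lambda\le\varepsilon R .
\]
Since $\omega_j>r^{\alpha_0}$ and $\tau_j\le r$, \eqref{scale F} gives, for $r\le r_0$,
\[
\|F\|_{p_1,q_1;\cQ}\le M^mr^{\kappa/4}\|B_1\|_{p_1,q_1;Q_1}\le N^{-1}\le\delta^2 .
\]
Thus Proposition~\ref{P:alt} applies. In the middle cylinder of \eqref{nested}, either $u\ge\mu_j-\frac34\omega_j$ or $u\le\mu_j-\delta\omega_j$. Put $\mu_{j+1}=\mu_j$ in the first case and $\mu_{j+1}=\mu_j-\delta\omega_j$ in the second. In both cases put $\omega_{j+1}=(1-\delta)\omega_j$. Then $\omega_{j+1}\le\mu_{j+1}$, and \eqref{induction} holds for $j+1$ because $\delta\le\frac14$.

If $\omega_J>\omega_*$, then Case 2 has occurred at least $J/2\ge N/40$ times. Hence
\[
\omega_J\le\max\{\omega_*,\,Me^{-\delta N/40}\}.
\]
On the other hand, $\omega_j$ decreases only while it exceeds $\omega_*$, so $\mu_J\ge\omega_J\ge\frac34r^{\alpha_0}$. As $(m-1)\alpha_0\le\frac14$, we get $\ell_J^2\ge(\frac34)^{m-1}r^{7/4}\ge r^2$ for $r\le r_0$. Also $\tau_J\ge r^2$. Thus $Q_r(x_0,t_0)\subset\mathcal C_J$, and \eqref{decay} follows.
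\end{proof}

\begin{theorem}\label{T:main}
Assume \eqref{critical} and \eqref{B}, and let $0\le u\le M$ be a weak solution of \eqref{PME}, with $M\ge1$. There are structural constants $C,\alpha>0$ such that, for $(x_0,t_0)\in Q_{1/2}$ and $r\le r_0$,
\begin{align}
\osc_{Q_r(x_0,t_0)}u&\le C\varrho^\gamma\,\Omega(r)+2M\exp\Big(-\tfrac1{40}\sqrt{\log\tfrac1r}\Big),\label{main1}\\
\osc_{Q_r(x_0,t_0)}u&\le C\varrho^\gamma\big(\log\tfrac1r\big)^{-\gamma/p}+2Mr^\alpha,\label{main2}
\end{align}
where $\varrho:=\|B_0\|_{p,q;Q_{r^{1/3}}(x_0,t_0)}$.
\end{theorem}

\begin{proof}
If $p=\infty$, then $\Lambda_j\le\varrho$ for all $j$. If $p<\infty$, then for each $t<t_0$
\[
\sum_{j:\ \tau_j>t_0-t}\Big(\frac{t_0-t}{\tau_j}\Big)^{p/8}\le\sum_{i\ge0}64^{-i/4}<2 .
\]
Hence $\sum_j\Lambda_j^p\le2\varrho^p$, and at least half of the indices $j<J$ satisfy $\Lambda_j^p\le4\varrho^p/J\le80\varrho^p/N$. In both cases Lemma~\ref{L:main} applies with $\Lambda=9N^{-1/p}\varrho$.

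The choice $2AR^2=\log N$ gives \eqref{main1}, since then $Ne^{-AR^2}=\sqrt N$, and $r^{\alpha_0}\le e^{-\sqrt N/40}$ for $r\le r_0$. The choice $R=R_0$ gives \eqref{main2} with $\alpha=\min\{\alpha_0,\frac1{40}e^{-AR_0^2}\}$.
\end{proof}

Theorem~\ref{ThA} follows. Indeed, the last term in \eqref{main1} is $o(\Omega(r))$. A bound on the essential oscillation that is uniform in $(x_0,t_0)$ and tends to zero with $r$ yields a uniformly continuous representative of $u$. The statement on H\"older continuity follows from \eqref{main2}.

\section{Sharpness and the supercritical regime}\label{S:sharp}

\subsection{A moving zero}

In this section we write $s=-t$. Both negative results are rescalings of the following example.

\begin{proposition}\label{P:example}
There exist a smooth divergence-free field $V$ and a continuous function $0\le U\le1$ on $\R^d\times(-1,0)$ such that $U$ is a weak solution of
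\begin{equation}\label{eqU}
U_t=\Delta U^m+\nabla\cdot(VU),
\end{equation}
and the following hold with constants $C,\Gamma$ that depend only on $d$ and $m$.
\begin{enumerate}
\item[(i)] $\|V(\cdot,t)\|_{L^q(\R^d)}\le Cs^{-\frac12(1-\frac dq)}\sqrt{\cL(s)}$ for all $1\le q\le\infty$.
\item[(ii)] $U(0,t)\ge\frac12$ and $U(X(t),t)=0$, where $X(t)=\Gamma\sqrt{s\cL(s)}\,e_1$.
\item[(iii)] $U\in C((-1,0];L^1(K_\rho))$ and $\nabla U^m\in L^2(K_\rho\times(-1,0))$ for every $\rho>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the drift.} For $0<s\le1$ put
\[
a:=\frac1{2d(m-1)+5},\qquad\ell(s):=\Big(\frac{ms}{(m-1)a}\Big)^{1/2},\qquad D(s):=\Gamma\sqrt{s\cL(s)},
\]
where $\Gamma:=\max\{16m+4,\,4\ell(1)\}$. Since $\cL\ge1$ and $0<(s\cL)'<\cL$, we have
\[
2\ell(s)\le\tfrac12D(s),\qquad0<D'(s)\le\tfrac\Gamma2\sqrt{\cL(s)/s}.
\]
Choose $\psi\in C_c^\infty(K_2)$ with $\psi(y)=y_2$ near $\overline{K_1}$, and let $W=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. Then $\nabla\cdot W=0$ and $W=e_1$ in $\overline{K_1}$. Define
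\[
V(x,t):=D'(s)\,W\Big(\frac{x-X(t)}{\ell(s)}\Big),\qquad X(t)=D(s)e_1 .
\]
This field is divergence-free and satisfies (i). Moreover,
\begin{equation}\label{V}
V=-X'(t)\ \text{ where }|x-X(t)|\le\ell(s),\qquad V=0\ \text{ where }x_1\le\tfrac12D(s).
\end{equation}

Choose a smooth $0\le U_0\le1$ that vanishes in $K_{\ell(1)}(X(-1))$ and equals $1$ outside $K_{2\ell(1)}(X(-1))$. For $0<\epsilon<1$, let $U^\epsilon$ solve \eqref{eqU} in $\R^d\times[-1,0)$ with $U^\epsilon(\cdot,-1)=\epsilon+(1-\epsilon)U_0$. The drift term is $V\cdot\nabla U$, and $V$ is smooth with bounded derivatives on each compact time interval. By the theory of the Cauchy problem for uniformly parabolic quasilinear equations \cite[Chapter~V, \S8]{LSU} and the maximum principle, there is such a classical solution with $\epsilon\le U^\epsilon\le1$.

\emph{Step 2: an upper barrier in the moving ball.} The pressure $P=\frac m{m-1}(U^\epsilon)^{m-1}$ satisfies
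\[
P_t-V\cdot\nabla P=(m-1)P\Delta P+|\nabla P|^2 .
\]
In the region $|x-X(t)|\le\ell(s)$ we compare it with a translate of the classical quadratic barrier (see \cite{Va}),
\[
\bar P:=\frac{a|x-X(t)|^2+\epsilon'}s,\qquad\epsilon':=\frac{2m}{m-1}\,\epsilon^{m-1}.
\]
By \eqref{V} and the choice of $a$,
\[
\bar P_t-V\cdot\nabla\bar P=\frac{\bar P}s>\big(2d(m-1)+4\big)a\,\frac{\bar P}s\ge(m-1)\bar P\Delta\bar P+|\nabla\bar P|^2 .
\]
At $t=-1$ we have $P=\epsilon'/2<\bar P$ in the ball. On the lateral boundary, $\bar P>\frac m{m-1}\ge P$. At a first contact point we would have $P=\bar P$, $\nabla P=\nabla\bar P$, $\Delta P\le\Delta\bar P$ and $P_t\ge\bar P_t$, which contradicts the strict inequality above. Hence $P<\bar P$, and in particular
\begin{equation}\label{upper}
U^\epsilon(X(t),t)^{m-1}\le2\epsilon^{m-1}/s .
\end{equation}

\emph{Step 3: a lower barrier away from the drift.} For $j\ge1$ let $L_j=2\log(2j)$ and $\xi_j=2^j\sqrt{L_j}$, and define
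\[
H(x,t):=\sum_{j\ge1}\exp\big(\xi_jx_1+m\xi_j^2t-L_j\big).
\]
The series and its derivatives converge locally uniformly for $t<0$. We have $H_t=m\Delta H$, $\Delta H\ge0$, and
\[
H(0,t)\le\sum_{j\ge1}\frac1{4j^2}<\frac12 .
\]
If $4^{-j}<s\le4^{1-j}$, then $\cL(s)\ge\log(j+2)\ge L_j/4$. Therefore
\[
\tfrac12\xi_jD(s)-m\xi_j^2s-L_j\ge\big(\tfrac\Gamma4-4m-1\big)L_j\ge0 .
\]
This shows that $H\ge1$ on the surface $x_1=\frac12D(s)$.

In the region $x_1<\frac12D(s)$ the drift vanishes. There the function $Z=1-(U^\epsilon)^m$ satisfies $Z_t=k\Delta Z$, where $k=m(U^\epsilon)^{m-1}\in(0,m]$. Since $\Delta H\ge0$, we have $H_t\ge k\Delta H$. Moreover $Z\le1\le H$ on the lateral boundary, and $Z=0$ at $t=-1$. The function $Z-H$ is bounded above, so we can apply the maximum principle to
\[
Z-H-\epsilon_1\big(|x|^2+(2dm+1)(t+1)\big)
\]
and let $\epsilon_1\to0$. We obtain $Z\le H$ in the region. Hence
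\begin{equation}\label{lower}
U^\epsilon(0,t)\ge U^\epsilon(0,t)^m\ge\tfrac12 .
\end{equation}

\emph{Step 4: the limit.} For $0\le\varphi\in C_c^\infty(\R^d)$,
\[
\frac12\frac d{dt}\int(U^\epsilon)^2\varphi+m\int(U^\epsilon)^{m-1}|\nabla U^\epsilon|^2\varphi=\frac m{m+1}\int(U^\epsilon)^{m+1}\Delta\varphi-\frac12\int(U^\epsilon)^2\,V\cdot\nabla\varphi .
\]
By (i), $V\in L^1(\R^d\times(-1,0))$. So $\nabla(U^\epsilon)^m$ is bounded in $L^2(K_\rho\times(-1,0))$ for every $\rho$, uniformly in $\epsilon$. By Theorem~\ref{ThA}, applied in small cylinders after a parabolic rescaling, the functions $U^\epsilon$ are equicontinuous on compact subsets of $\R^d\times(-1,0)$. Along a sequence $\epsilon\to0$ they converge locally uniformly to a weak solution $U$ of \eqref{eqU}, and (ii) follows from \eqref{upper} and \eqref{lower}.

Finally, $V$ vanishes near every point $(x,0)$ with $x\ne0$. By Theorem~\ref{ThA}, $U$ extends continuously to these points. Bounded convergence now gives the first part of (iii).
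\end{proof}

\subsection{Optimality of the modulus}

If $\omega,\vartheta>0$, $\theta=\omega^{m-1}\vartheta^2$ and $\sigma\ge0$, then
\begin{equation}\label{rescaleU}
u(x,t):=\omega\,U(\vartheta x,\theta t-\sigma),\qquad B(x,t):=\frac\theta\vartheta\,V(\vartheta x,\theta t-\sigma)
\end{equation}
satisfy \eqref{PME}. For a critical pair, this change of variables multiplies the $L^p_tL^q_x$ norm of the drift by $(\theta/\vartheta^2)^{1-1/p}=\omega^{1/\gamma}$.

\begin{proof}[Proof of Theorem~\ref{ThB}]
Use \eqref{rescaleU} with $\theta=\frac12$ and $\sigma=r^3$, where $r$ is small. Then $B$ is smooth and $u$ is continuous on $\overline{Q_1}$. Since $\frac12(1-\frac dq)=\frac1p$, part (i) of Proposition~\ref{P:example} gives
\[
\|B\|_{p,q;Q_1}\le C\omega^{1/\gamma}\big\|s^{-1/p}\big\|_{L^p(r^3,1)}\sqrt{\cL(r^3)}\le C_2\Big(\frac\omega{\Omega(r)}\Big)^{1/\gamma},
\]
with $C_2=C_2(d,m)$. Choose $\omega=(\Lambda/C_2)^\gamma\,\Omega(r)$, which is at most $1$ for small $r$. Then $\|B\|_{p,q;Q_1}\le\Lambda$, $0\le u\le1$ and $\vartheta^2\ge\frac12$.

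By part (ii), $u(0,0)\ge\omega/2$ and $u(x_*,0)=0$, where $x_*=X(-r^3)/\vartheta$. For small $r$ we have $|x_*|\le\Gamma\sqrt{2r^3\cL(r^3)}<r$. Hence $\osc_{Q_r}u\ge\omega/2=\frac12C_2^{-\gamma}\Lambda^\gamma\,\Omega(r)$.
\end{proof}

\subsection{The threshold for continuity}

\begin{proof}[Proof of Theorem~\ref{ThC}]
(a) Take $B_0=B$, $B_1=0$ and $M=\max\{1,\|u\|_{L^\infty}\}$. Let
\[
h(r):=\sup_{0<\tau\le r}\cL(\tau)^{-1/2}\,\|B\|_{L^p(-\tau,-\tau/2;L^q(K_1))},
\]
so that $h(r)\to0$ as $r\to0$. We apply Lemma~\ref{L:main} at a point $(x_0,0)$ with $x_0\in K_{1/2}$. For $j<J$ we have $r^{3/2}\le\tau_j\le r$. Splitting $(-\tau_j,0)$ into dyadic intervals, we find
\[
\Lambda_j\le h(r)\sum_{i\ge0}2^{-i/8}\sqrt{\cL(2^{-i}\tau_j)}\le h(r)\sum_{i\ge0}2^{-i/8}\sqrt{\log(3+2N+i)}\le Ch(r)\sqrt{\log N}.
\]
With $2AR^2=\log N$, the estimate \eqref{decay} becomes
\[
\osc_{Q_r(x_0,0)}u\le Ch(r)^\gamma+r^{\alpha_0}+Me^{-\sqrt N/40}.
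\]
The right side tends to zero with $r$ and does not depend on $x_0$. For vertices $(x_0,t_0)$ with $t_0\le-\tau<0$ we can use \eqref{main1}, whose proof involves the drift only at times $t\le t_0$. Together these two bounds give uniform continuity in $Q_{1/2}$.

(b) Use \eqref{rescaleU} with $\theta=1$, $\sigma=0$ and $\vartheta=\omega^{-(m-1)/2}$, where $0<\omega\le1$. By part (i) of Proposition~\ref{P:example}, for all $1\le q\le\infty$,
\[
\|B(\cdot,t)\|_{L^q(\R^d)}=\vartheta^{-1-d/q}\,\|V(\cdot,t)\|_{L^q(\R^d)}\le C\omega^{(m-1)/2}\,|t|^{-\frac12(1-\frac dq)}\sqrt{\cL(|t|)} .
\]
This is \eqref{bigO} if $\omega$ is small. By part (ii), $u(0,t)\ge\omega/2$ and $u(X(t)/\vartheta,t)=0$ for all $-1<t<0$, while $X(t)\to0$ as $t\to0$. Since $u$ is continuous for $t<0$, its essential oscillation in $Q_r$ is at least $\omega/2$ for every $r>0$.
\end{proof}

\end{document}
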